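\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\pos}{pos}

\title[The $q$-Burge correspondence and point counts]{The $q$-Burge correspondence, Jordan forms, and point counts of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp and Thomas proved the Cauchy identity for $q$-Whittaker functions by means of a random map from matrices to pairs of tableaux, defined over the field with $1/q$ elements. They asked whether its probabilities are polynomials in $q$, and whether those which are polynomials stay nonnegative on $(0,1)$. We show that both answers are negative. For every $r\ge4$, the probabilities attached to permutations and rectangular tableaux with $r$ rows span the point counts of all varieties over $\mathbb Z$, once $q$ and the factors $1-q^k$ are inverted. The same holds for the numbers of solutions of $N^r=0$ in incidence algebras of two-dimensional posets. For tableaux with at most two rows we prove both polynomiality and nonnegativity, and we show that nonnegativity fails for three rows.
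\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec_intro}

\noindent The $q$-Whittaker functions $W_\lambda(\mathbf x;q)$ satisfy the \emph{Cauchy identity} \cite[VI.(4.13)]{Mac}
\begin{equation}\label{cauchy}
\prod_{i,j\ge1,\ d\ge0}\frac1{1-x_iy_jq^d}=\sum_\lambda\frac{(1-q)^{-\lambda_1}}{\prod_{i\ge1}[\lambda_i-\lambda_{i+1}]_q!}\,W_\lambda(\mathbf x;q)W_\lambda(\mathbf y;q).
\end{equation}
At $q=0$ it follows from the Burge correspondence between nonnegative-integer matrices and pairs of semistandard tableaux. The main theorem of Karp and Thomas \cite[Theorem 1.2]{KT} extends this argument to \eqref{cauchy}, replacing the bijection with a random map called the \emph{$q$-Burge correspondence}.

We recall its definition. Suppose that $Q:=1/q$ is a prime power, and put $\kk:=\mathbb F_Q$. Given a nonnegative-integer matrix $M$, choose partial flags $F,F'$ in $\kk^n$ with
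\[
\dim(F_i\cap F'_j)=\sum_{i'\le i,\ j'\le j}M_{i',j'}\quad\text{for all }i,j.
\]
Let $\nn_M$ be the space of endomorphisms $N$ which are \emph{strictly compatible} with both flags, meaning that $N(F_i)\subseteq F_{i-1}$ and $N(F'_j)\subseteq F'_{j-1}$ for all $i,j$. The conjugates of the Jordan types of the restrictions $N|_{F_i}$ form a semistandard tableau, and so do those of the restrictions $N|_{F'_j}$. We write $\pp_M(T,T')$ for the probability that these tableaux are $T$ and $T'$, when $N\in\nn_M$ is uniformly random. Their common shape has at most $r$ rows if and only if $N^r=0$. When $M$ is the matrix of a permutation $w$, we write $\pp_w$ and $\nn_w$. Explicitly,
\[
\nn_w=\{N: N_{i,j}=0\text{ unless }i<j\text{ and }w^{-1}(i)<w^{-1}(j)\}.
\]

This construction makes sense only when $1/q$ is a prime power. In \cite[Problem 7.16]{KT}, Karp and Thomas ask two questions, and expect the answer to each to be yes:
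\begin{enumerate}[label=(\alph*)]
\item Is $\pp_M(T,T')$ always a polynomial in $q$?
\item When it is a nonzero polynomial, is it positive for $0<q<1$?
\end{enumerate}
Affirmative answers would extend their theorem to all real $q\in[0,1)$.

We show that the answer to (a) is no, and that the $q$-Burge probabilities are as complicated as point counts of arbitrary varieties. Functions of the prime power $1/q$ form a module over the ring
\[
\RR:=\mathbb Z\big[q,\ q^{-1},\ (1-q)^{-1},\ (1-q^2)^{-1},\ \dots\big].
\]
Let $T_{r,n}$ be the rectangular standard tableau with $r$ rows and $n$ columns whose $j$th column has entries $r(j-1)+1,\dots,rj$.

\begin{thm}\label{universality}
Fix $r\ge4$. The following three families of functions span the same $\RR$-module:
\begin{enumerate}[label=(\roman*)]
\item $|X(\mathbb F_{1/q})|$, for affine schemes $X$ of finite type over $\mathbb Z$;
\item $\pp_w(T_{r,n},T_{r,n})$, for $n\ge1$ and $w\in\Sym_{rn}$;
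\item $|\{N\in\nn_w:N^r=0\}|$, for permutations $w$.
\end{enumerate}
\end{thm}

Up to a power of $q$, the function in (iii) is the probability that the $q$-Burge shape of $w$ has at most $r$ rows. So polynomiality fails even if we forget the tableaux and keep only their shape.

\begin{cor}\label{nonpolynomial}
For every $r\ge4$, each of the families (ii) and (iii) contains
\begin{enumerate}[label=(\arabic*)]
\item a function for which there is no modulus $m$ such that, on each residue class of $1/q$ modulo $m$, it agrees with a rational function of $q$;
\item for any given prime $p$, a function which agrees with no rational function of $q$ as $1/q$ ranges over the powers of $p$.
\end{enumerate}
\end{cor}

Our second theorem answers (b), and determines the largest number of rows for which both expectations are correct.

\begin{thm}\label{few_rows}\leavevmode
\begin{enumerate}[label=(\roman*)]
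\item If the shape of $T$ and $T'$ has at most two rows, then for every $M$, the probability $\pp_M(T,T')$ is a polynomial in $q$ with integer coefficients. It is either identically zero or positive on $(0,1)$.
\item Let $w:=14725836$, and let $T$ be the tableau with the three rows $147$, $258$, and $36$. Then
\[
\pp_w(T,T)=q^2(1-q)^7(1-2q),
\]
which is negative for $\frac12<q<1$.
\end{enumerate}
\end{thm}

In particular, the theorem of Karp and Thomas does extend to all $q\in[0,1)$ for matrices with at most two rows, since the identities defining a probabilistic bijection are then identities of rational functions. We have not determined whether (a) holds for shapes with exactly three rows; see Problem~\ref{three_rows}.

Two ideas drive the proof of Theorem~\ref{universality}. The first is that a single pair of flags over $\kk[z]/(z^r)$ can record an arbitrarily long sequence of operations on $r$ flags over $\kk$. For $r\ge4$, such sequences suffice to count labelings of any planar graph by flags in the projective plane. The second is an identity, Lemma~\ref{crossing}, which writes a crossing of two edges as a linear combination of planar graphs. It frees us from planarity, so that we can impose arbitrary incidences between points and lines.

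The form of Theorem~\ref{universality} is modeled on the theorem of Belkale and Brosnan \cite{BB} for graph hypersurfaces. As in their work and that of Mn\"ev \cite{Mnev}, equations are encoded by the classical constructions of von Staudt. For matrices with unrestricted patterns of zeros, non-polynomial counts go back to an example of Stembridge \cite{Ste}; see also \cite{HP} for pattern groups. The patterns $\nn_w$ are much more special, since they come from posets of dimension at most two, and the earlier results we know for related patterns are positive ones. Karp and Thomas answered (a) and (b) for diagonal $M$ \cite[Proposition 7.22]{KT}. Lewis and Morales \cite{LM} proved polynomiality of rank counts on complements of permutation diagrams. Bardestani, Mallahi-Karai, Ram, and Salmasian \cite{BMRS} obtained polynomial counts by Jordan type in ad-nilpotent ideals. Mallahi-Karai, Ram, and Salmasian \cite{MRS} have announced such counts for a class of posets containing the interval orders and the series-parallel posets. Corollary~\ref{nonpolynomial} shows that this does not extend to all posets of dimension two.

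Two of our intermediate objects also have a history. Pairs of flags over $\kk[z]/(z^r)$ were studied by Onn, Prasad, and Vaserstein \cite{OPV}, who determined when their classification depends on the ring. Labelings of planar diagrams by flags appear in work of Casals and Zaslow \cite{CZ}.

\subsection*{Outline}
Section~\ref{sec_background} fixes notation, and Section~\ref{sec_few} proves Theorem~\ref{few_rows}. The other three sections prove Theorem~\ref{universality}. We pass from varieties to planar graphs in Section~\ref{sec_planar}, from planar graphs to chains of lattices in Section~\ref{sec_chains}, and from chains of lattices to the $q$-Burge correspondence in Section~\ref{sec_burge}.

\section{Notation and background}\label{sec_background}

\noindent In this section we collect the facts about flags that we need. Throughout, $\kk$ is the field with $Q=1/q$ elements. Matrices of relative position, words, and graphs are always chosen independently of $Q$, and we regard each count as a function of $Q$.

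\subsection{Standard units}
A \emph{standard unit} is a product of integer powers of $Q$ and of the $Q^k-1$ for $k\ge1$. Standard units are invertible in $\RR$ and positive for $0<q<1$. Examples include $|\GL_n(\kk)|$ and the number of partial flags of a given type. We write $f\doteq g$ if $f$ is a standard unit times $g$.

\subsection{Relative position}
Partial flags may have repeated terms. The condition on $F,F'$ in Section~\ref{sec_intro} says that they have \emph{relative position} $M$, and we write $\pos(F,F')=M$. By \cite[Section 4.4]{KT}, it is equivalent to the existence of an \emph{adapted decomposition} $\kk^n=\bigoplus V_{i,j}$, meaning one with
\[
\dim V_{i,j}=M_{i,j},\qquad F_i=\bigoplus_{i'\le i,\ j'}V_{i',j'},\qquad F'_j=\bigoplus_{i',\ j'\le j}V_{i',j'}.
\]
Hence $\GL_n(\kk)$ acts transitively on the pairs in position $M$. The order of a stabilizer is a power of $Q$ times $\prod|\GL_{M_{i,j}}(\kk)|$, so both this order and the number of such pairs are standard units. The space $\nn_M$ consists of the maps sending each $V_{i,j}$ into $\bigoplus_{i'<i,\,j'<j}V_{i',j'}$.

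We will use two further results of Karp and Thomas.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $N$ is nilpotent and $\lambda$ is the conjugate of its Jordan type, then the number of flags of type $\mu$ strictly compatible with $N$ is $q^{\sum_i\binom{\mu_i}2-\sum_i\binom{\lambda_i}2}$ times the coefficient of $\mathbf x^\mu$ in $W_\lambda(\mathbf x;q)$ \cite[Theorem 1.4]{KT}.
\item\label{K2} If $\pp_M(T,T')$ is a rational function of $q$, then it lies in $\mathbb Q[q]$ \cite[Lemma 7.17]{KT}.
\end{enumerate}

\subsection{Hecke operators}
For $u\in\Sym_n$, the \emph{Hecke operator} $H_u$ acts on formal linear combinations of complete flags in $\kk^n$ by
\[
H_u[F]:=\sum_{\pos(F,F')=u}[F'].
\]
Let $H_i$ be the operator of the $i$th simple transposition; it changes $F_i$ and no other term. By \cite{Iwa}, the product of the $H_i$ along a reduced word is the operator of the corresponding permutation, and
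\begin{equation}\label{quadratic}
H_i^2=(Q-1)H_i+Q.
\end{equation}
It follows that any product of Hecke operators is a linear combination of the $H_u$ with coefficients in $\mathbb N[Q-1]$.

\section{Tableaux with two or three rows}\label{sec_few}

\noindent In this section we prove Theorem~\ref{few_rows}. Let $\RR_+$ consist of $0$ and the elements of $\RR$ which are positive on $(0,1)$. It is closed under sums and products, and it contains $\mathbb N[Q-1]$ and the standard units.

\subsection{Two rows}
We reduce the count to structure constants of the Hecke algebra.

\begin{lem}\label{polygon}
Fix matrices $M,M^1,\dots,M^s$ and partial flags $F^0,F^s$ in position $M$. The number of tuples $(F^1,\dots,F^{s-1})$ with $\pos(F^{t-1},F^t)=M^t$ for all $t$ is an element of $\RR_+$ depending only on the matrices.
\end{lem}

\begin{proof}
By transitivity we may take $F^0$ and $F^s$ to be coordinate flags, and we refine them to complete coordinate flags. Refining the other flags to complete flags in all possible ways multiplies the count by a standard unit. The resulting number is a sum of coefficients of products of $s$ Hecke operators, so it lies in $\mathbb N[Q-1]$.
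\end{proof}

\begin{lem}\label{subspaces}
Fix $k\times l$ matrices $M,A,B$ and flags $F,F'$ in $V$ in position $M$. Consider the subspaces $K\subseteq V$ such that the two flags induced on $K$ have position $A$, and the two flags induced on $V/K$ have position $B$. Their number is an element of $\RR_+$ depending only on the matrices.
\end{lem}

\begin{proof}
For such a $K$, define the flag
\[
F^K:=(F_0\cap K\subseteq\cdots\subseteq F_k\cap K=K\subseteq F_1+K\subseteq\cdots\subseteq F_k+K),
\]
and define $F'^K$ in the same way. Let $D_A,D_B$ be the diagonal matrices of row sums of $A,B$, and let $D'_A,D'_B$ be those of column sums. Then $G=F^K$ and $G'=F'^K$ satisfy
\[
\pos(F,G)=\begin{bmatrix}D_A&D_B\end{bmatrix},\quad
\pos(G,G')=\begin{bmatrix}A&0\\0&B\end{bmatrix},\quad
\pos(G',F')=\begin{bmatrix}D'_A\\ D'_B\end{bmatrix}.
\]
Conversely, let $G,G'$ satisfy these equations. The middle one gives $G_k=G'_l$; call this subspace $K$. Adapted decompositions for the outer two show that $G=F^K$ and $G'=F'^K$. The middle equation then says that the induced positions are $A$ and $B$. So Lemma~\ref{polygon} applies.
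\end{proof}

\begin{proof}[Proof of Theorem~\ref{few_rows}(i)]
Fix $F,F'$ in $V=\kk^n$ in position $M$. An endomorphism $N$ with $N^2=0$ amounts to subspaces $I\subseteq K\subseteq V$ (its image and kernel) and an isomorphism $\bar N:V/K\to I$. Let $\bar F,\bar F'$ be the flags induced on $V/K$, and put $G:=\bar N\bar F$ and $G':=\bar N\bar F'$. Then $N\in\nn_M$ if and only if
\begin{equation}\label{inclusions}
G_i\subseteq F_{i-1}\cap I\quad\text{and}\quad G'_j\subseteq F'_{j-1}\cap I\quad\text{for all }i,j\ge1.
\end{equation}
The conjugate Jordan type of $N|_{F_i}$ is $(\dim(F_i\cap K),\dim\bar F_i)$, and likewise for $F'$. So prescribing $T$ and $T'$ only prescribes the numbers $\dim(F_i\cap K)$ and $\dim(F'_j\cap K)$. We construct $N$ in four steps.
\begin{enumerate}[label=(\arabic*)]
\item Choose $K$, inducing positions $A$ on $K$ and $B$ on $V/K$, where $A$ has the row and column sums dictated by $T$ and $T'$.
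\item Choose $I\subseteq K$ with $\dim I=\dim V/K$, inducing positions $A'$ on $I$ and $B'$ on $K/I$.
\item Choose flags $G,G'$ in $I$ in position $B$ which satisfy \eqref{inclusions}.
\item Choose an isomorphism $\bar N$ taking $(\bar F,\bar F')$ to $(G,G')$.
\end{enumerate}
Fix $A,B,A',B'$. At each step, the number of choices lies in $\RR_+$ and depends only on the matrices. For (1) and (2) this is Lemma~\ref{subspaces}. For (3) it is Lemma~\ref{polygon}, because \eqref{inclusions} is a condition on $\pos(F\cap I,G)$ and $\pos(G',F'\cap I)$. For (4) the number is the order of a stabilizer.

Summing over $A,B,A',B'$ and dividing by $|\nn_M|$ gives $\pp_M(T,T')\in\RR_+$. By \ref{K2} it lies in $\mathbb Q[q]$. Its coefficients are integers because the denominators allowed in $\RR$ have leading coefficient $\pm1$.
\end{proof}

\subsection{Three rows}

\begin{proof}[Proof of Theorem~\ref{few_rows}(ii)]
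The space $\nn_w$ has dimension $19$. Its elements are given by $Ne_1=0$ and
\begin{align*}
Ne_2&=ae_1, & Ne_4&=a'e_1,\\
Ne_3&=be_2+*e_1, & Ne_7&=b'e_4+*e_1,\\
Ne_6&=se_3+te_5+*e_1+*e_2+*e_4, & Ne_8&=s'e_7+t'e_5+*e_1+*e_2+*e_4,\\
Ne_5&=ce_2+c'e_4+*e_1,
\end{align*}
where the nine stars are further parameters. Put $u:=ac+a'c'$. The involution $e_i\mapsto e_{w(i)}$ exchanges the two flags, and it exchanges primed and unprimed parameters.

The tableau of the standard flag $F$ is $T$ if and only if the Jordan types of $N$ on $F_3,\dots,F_8$ are
\[
(3),\quad(3,1),\quad(3,2),\quad(3,3),\quad(3,3,1),\quad(3,3,2).
\]
We impose these in order. The first holds if and only if $ab\ne0$, and the second then follows. The third holds if and only if $c'\ne0$, and in this case $NF_5=\langle e_1,e_2,e_4\rangle$. Next,
\[
N^3e_6=(sab+tu)e_1\quad\text{and}\quad N^2e_6\equiv sbe_2+t(ce_2+c'e_4)\pmod{e_1}.
\]
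The fourth condition says that the first vector is zero and the second is not a multiple of $e_1$. That is, $t\neq0$ and $s=-tu/(ab)$. The fifth follows because $Ne_7\in NF_5$. By symmetry, the first five conditions for the other flag are $a'b'ct'\ne0$ and $s'=-t'u/(a'b')$.

Assume all of these. Then $N^3=0$. The image of $N^2$ lies in the plane $\langle e_1,e_2,e_4\rangle\cap\ker N$, so $N^2$ has rank $2$. Therefore $N$ has type $(3,3,2)$ if and only if it has rank $5$. This happens if and only if $se_3+te_5$ and $s'e_7+t'e_5$ are linearly independent, that is, $u\ne0$.

Thus $a,a',b,b',c,t,t'$ are arbitrary nonzero scalars, $c'$ avoids the two values $0$ and $-ac/a'$, the scalars $s,s'$ are determined, and the stars are free. The probability is $(Q-1)^7(Q-2)Q^{9-19}=q^2(1-q)^7(1-2q)$.
\end{proof}

\section{Point counts via planar networks}\label{sec_planar}

\noindent In this section we express the point count of any affine scheme in terms of planar graphs. Let $\mathcal C$ be the $\RR$-span of family (i) in Theorem~\ref{universality}. We identify the set $\Fl_3$ of complete flags in $\kk^3$ with the set of pairs $(p,\ell)$, where $p$ is a point on a line $\ell$ of the projective plane.

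\begin{defn}
A \emph{network} is a finite directed graph in which each edge $e$ carries a weight $c_e:\Sym_3\to\RR$. Its \emph{value} is
\[
\sum_x\ \prod_{e:\,u\to v}c_e(\pos(x_u,x_v)),
\]
where $x$ ranges over all labelings of the vertices by elements of $\Fl_3$. Let $\mathcal P$ be the $\RR$-span of the values of planar networks.
\end{defn}

For flags $(p,\ell)$ and $(p',\ell')$, each of the conditions $p=p'$, $\ell=\ell'$, $p\in\ell'$, and $p'\in\ell$ depends only on the relative position. So an edge can impose any of them, or any of their negations.

\begin{prop}\label{C_in_P}
We have $\mathcal C\subseteq\mathcal P$.
\end{prop}

\subsection{Incidence problems}
An \emph{incidence problem} consists of finitely many unknown points and lines in the projective plane, with some point-line pairs required to be incident and some required not to be. The next lemma is von Staudt's construction. We include the proof because we need an exact count.

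\begin{lem}\label{staudt}
For every affine scheme $X$ of finite type over $\mathbb Z$, there is an incidence problem with exactly $|\mathrm{PGL}_3(\kk)|\cdot|X(\kk)|$ solutions over every $\kk$.
\end{lem}

\begin{proof}
By naming intermediate results with new variables, we may assume that every equation of $X$ has the form $x_i=1$, $x_i+x_j=x_k$, or $x_ix_j=x_k$. Begin with four points and six lines, where each line is required to contain one pair of the points and to avoid the other two points. The group $\mathrm{PGL}_3(\kk)$ acts simply transitively on the solutions. So we may take the points to be $(0,0)$, $(1,1)$, and the points at infinity of the two axes. For each variable, add a point on the diagonal which avoids the line at infinity, and call it $(x_i,x_i)$.

Adding the join of two distinct points, or the meet of two distinct lines, does not change the number of solutions. In this way we construct the point at infinity of the diagonal, and the points $(x,y)$ for all $x,y\in\{0,1,x_1,x_2,\dots\}$. Now $x_i=1$ says that $(x_i,x_i)$ is on the vertical line through $(1,1)$. The equation $x_i+x_j=x_k$ says that $(x_i,x_k)$ is on the line of slope $1$ through $(0,x_j)$. The equation $x_ix_j=x_k$ says that $(x_i,x_k)$ is on the line through $(0,0)$ and $(1,x_j)$. All of these joins and meets are defined for all values of the variables.
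\end{proof}

\subsection{Crossings}
A \emph{gadget} is a network drawn without crossings in a disk, with four \emph{terminal} vertices on the boundary. Its value is the function of the four terminal labels obtained by summing over the other labels. Our gadgets will depend only on the line $a$ of the first terminal, the point $b$ of the second, the line $c$ of the third, and the point $d$ of the fourth, in cyclic order. We write $[\,\cdot\,]$ for the indicator of a condition.

\begin{lem}\label{crossing}
Each of the functions $[a=c][b=d][b\in a]$ and $[a=c][b=d][b\notin a]$ is an $\RR$-linear combination of values of gadgets.
\end{lem}

\begin{proof}
For the first function, join a central vertex to the four terminals. Require its line to equal both $a$ and $c$, and its point to equal both $b$ and $d$.

For the second, join the terminals in a $4$-cycle whose edges impose that neither $b$ nor $d$ lies on $a$ or $c$. Let $\chi$ be the indicator of this condition. Everything else will be drawn inside this cycle, and we assume that $\chi=1$.

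A \emph{ring} is a $4$-cycle of vertices with labels
\[
(x,a),\qquad(b,m),\qquad(x',c),\qquad(d,m'),
\]
whose edges impose $x\in m$, $x'\in m$, $x'\in m'$, and $x\in m'$. Each vertex is joined to the corresponding terminal by an edge, which forces its line or its point to be the one displayed. Let $\nu$ be the number of labelings of the ring. A choice of $x\in a$ determines in turn $m=bx$, $x'=m\cap c$, and $m'=dx'$. The remaining condition $x\in m'$ holds if and only if $x=x'$ or $m=m'$. Hence
\[
\nu=|\{x\in a: x\in c\text{ or }d\in bx\}|.
\]
If $a=c$ or $b=d$, then $\nu=Q+1$. Otherwise the set is $\{a\cap c,\,a\cap bd\}$, and $\nu$ is $1$ or $2$. Therefore $(\nu-1)(\nu-2)=Q(Q-1)[a=c\text{ or }b=d]$, and
\[
[a=c][b=d][b\notin a]=\chi\cdot\Big([a=c]+[b=d]-\frac{\nu^2-3\nu+2}{Q(Q-1)}\Big).
\]
The terms $[a=c]$ and $[b=d]$ are each given by one chord, and $\nu$ is given by one ring. The four vertices of a ring still carry $a,b,c,d$, so they can serve as terminals for a second ring inside the first. This gives $\nu^2$.
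\end{proof}

\begin{proof}[Proof of Proposition~\ref{C_in_P}]
Take the incidence problem of Lemma~\ref{staudt}. Draw a rectangular array of disks, with one row for each unknown point and one column for each unknown line. Give each disk terminals at its top, right, bottom, and left, and let neighboring disks share a terminal. In each disk put the first combination from Lemma~\ref{crossing}, the second, or their sum, according as the corresponding pair is required to be incident, is required not to be, or is unconstrained.

Expanding gives an $\RR$-linear combination of planar networks. In its value, the terminals along each row are forced to have the same point, and those along each column the same line. The other component of each terminal label is free and contributes $Q+1$. So the value is a standard unit times the number of solutions.
\end{proof}

\section{Planar networks via chains of lattices}\label{sec_chains}

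\noindent In this section we evaluate planar networks using operators on periodic chains of lattices. Fix $r\ge4$. Let $\OO:=\kk[[z]]$. A \emph{lattice} is a finitely generated $\OO$-submodule of $\kk((z))^d$ of rank $d$.

\begin{defn}\label{defn_chain}
Let $d\ge2$ and $h:=rd$. A \emph{chain} is an increasing sequence $L=(L_j)_{j\in\mathbb Z}$ of lattices with $\dim L_j/L_{j-1}=1$ and $z^rL_{j+h}=L_j$ for all $j$. For $i\in\mathbb Z$, define an operator on formal linear combinations of chains by
\[
\theta_i[L]:=\sum[L'],
\]
summed over the chains $L'$ with $L'_j\ne L_j$ precisely when $j\equiv i\pmod h$. Let $v$ be the sum of all chains with $L_0=\OO^d$, and let $\epsilon$ take the sum of coefficients. We define $\mathcal L_r$ to be the $\RR$-span of the functions
\[
\epsilon(\theta_{i_s}\cdots\theta_{i_1}v),
\]
for all $d\ge2$ and all words $i_1,\dots,i_s$. We call an operator \emph{admissible} if it is an $\RR$-linear combination of products of the $\theta_i$.
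\end{defn}

\begin{prop}\label{P_in_L}
We have $\mathcal P\subseteq\mathcal L_r$.
\end{prop}

\subsection{Operations on three flags}

\begin{lem}\label{projector}
Suppose that $0<j-i\le d$. The operator $\pi_{i,j}$ which fixes $[L]$ if $zL_j\subseteq L_i$, and kills it otherwise, is admissible.
\end{lem}

\begin{proof}
The operators $\theta_k$ with $i<k<j$ leave $L_i$ and $L_j$ unchanged, and act on the $z$-stable complete flags in $L_j/L_i$. On these flags, $\theta_k$ applies $H_{k-i}$ and discards the terms which are not $z$-stable. Let $k_1-i,\dots,k_m-i$ be a reduced word for the longest element of $\Sym_{j-i}$. We claim that
\[
\pi_{i,j}=q^m(\theta_{k_1}-Q+1)\cdots(\theta_{k_m}-Q+1)\,\theta_{k_m}\cdots\theta_{k_1}.
\]
If $z$ acts as zero on $L_j/L_i$, then nothing is discarded, and the right side fixes $[L]$ by \eqref{quadratic}. In general, each term of $\theta_{k_m}\cdots\theta_{k_1}[L]$ gives a $z$-stable flag opposite to that of $L$. A nilpotent map preserving two opposite complete flags is diagonal in an adapted basis, hence zero. So there are no such terms if $zL_j\not\subseteq L_i$.
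\end{proof}

\begin{lem}\label{triples}
Start with the sum of all triples $(A,B,C)$ of complete flags in $\kk^d$. Perform a finite sequence of operations of the following two kinds:
\begin{itemize}
\item apply an $\RR$-linear combination of Hecke operators to one of the flags;
\item multiply by an $\RR$-valued function of the relative position of two of the flags.
\end{itemize}
Then the sum of the coefficients of the result lies in $\mathcal L_r$.
\end{lem}

\begin{proof}
Applying $\pi_{0,d}\pi_{d,2d}\cdots\pi_{h-d,h}$ to $v$ leaves the sum of the chains with $L_{td}=z^{-t}\OO^d$ for all $t$. Such a chain is the same as a tuple $(E^t)_{t\in\mathbb Z/r}$ of complete flags in $\kk^d=\OO^d/z\OO^d$, where
\[
E^t_a:=z^{t+1}L_{td+a}/z\OO^d\quad\text{for }0\le a\le d.
\]
For $0<a<d$, the operator $\theta_{td+a}$ applies $H_a$ to $E^t$. The operator $\pi_{(t-1)d+a,\,td+a}$ keeps the tuples with $E^t_a=E^{t-1}_a$. Multiplying over $a$, we get an admissible operator $\Delta_t$ which keeps exactly the tuples with $E^t=E^{t-1}$.

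A \emph{layout} is a division of the cycle $\mathbb Z/r$ into three nonempty intervals, named $A,B,C$ in cyclic order. In a given layout, we encode a triple of flags by the tuple which is constant on each interval. Applying suitable operators $\Delta_t$ to the sum of all tuples gives the sum of all triples in one layout.

Suppose that the $A$-interval has at least two elements, of which $t$ is the last. Apply $\sum_uc(u)H_u$ to $E^t$, and then apply $\Delta_{t+1}$. This moves $t$ to the $B$-interval, keeps the encoded triple, and multiplies its coefficient by $c(\pos(A,B))$. There are similar moves for $(B,C)$ and $(C,A)$.

Using these moves with $c=1$, we can reach a layout in which any chosen interval has $r-2\ge2$ elements and the other two have one. From there we can multiply by a function of the position of the chosen flag and the next one. We can also apply Hecke operators to either of the other two flags. So every operation in the statement is realized by an admissible operator.
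\end{proof}

\subsection{Grids}
We now store a whole row of a grid inside three flags.

\begin{lem}\label{grid}
The value of a network on a rectangular grid with $3k$ columns lies in $\mathcal L_r$.
\end{lem}

\begin{proof}
The value can be computed one row at a time. Start with the sum of all sequences in $\Fl_3^{3k}$. The horizontal edges of a row multiply by functions of the relative positions of consecutive terms. A vertical edge applies a combination of Hecke operators to one term. At the end we sum the coefficients. We will carry out these steps using Lemma~\ref{triples} with $d=3k$.

For a complete flag $A$ in $\kk^{3k}$, let $\bar A$ be the partial flag with $\bar A_i:=A_{3i}$. Then $A$ is determined by $\bar A$ and a complete flag in each \emph{piece} $A^{(i)}:=\bar A_i/\bar A_{i-1}$. If the $(i,j)$ entry of $\pos(\bar A,\bar B)$ is $3$, we say that $A^{(i)}$ and $B^{(j)}$ are \emph{matched}. Both are then canonically isomorphic to
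\[
(\bar A_i\cap\bar B_j)/(\bar A_{i-1}\cap\bar B_j+\bar A_i\cap\bar B_{j-1}).
\]
A basis adapted to $A$ and $B$ shows that, under this identification, the relative position of the flags in the two pieces is the $(i,j)$ block of the permutation matrix $\pos(A,B)$.

Our first operations restrict to the triples in which $\bar C$ is opposite to both $\bar A$ and $\bar B$, the piece $B^{(i)}$ is matched with $A^{(i+1)}$ for $i<k$, and $B^{(k)}$ is matched with $A^{(1)}$. In the list
\[
A^{(1)},\ C^{(k)},\ B^{(1)},\ A^{(2)},\ C^{(k-1)},\ B^{(2)},\ \dots,\ A^{(k)},\ C^{(1)},\ B^{(k)}
\]
of all $3k$ pieces, consecutive pieces are then matched. For fixed $(\bar A,\bar B,\bar C)$, we use these matchings to identify every piece with the first, and the first with $\kk^3$. The triples $(A,B,C)$ refining $(\bar A,\bar B,\bar C)$ now correspond to the sequences in $\Fl_3^{3k}$. The operators $H_{3i-2}$ and $H_{3i-1}$ fix the partial flags and act as $H_1$ and $H_2$ on one term of the sequence. The relative position of two consecutive terms is a function of the relative position of two of $A,B,C$.

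Hence $\mathcal L_r$ contains the value of the grid times the number of allowed triples $(\bar A,\bar B,\bar C)$. It remains to check that this number is a standard unit. The number of allowed pairs $(\bar A,\bar B)$ is a standard unit. Fix one, and write $\kk^{3k}=U_1\oplus\cdots\oplus U_k$ with
\[
\bar A_i=U_1\oplus\cdots\oplus U_i\quad\text{and}\quad\bar B_i=U_2\oplus\cdots\oplus U_{i+1}\qquad(i<k).
\]
The flags $\bar C$ opposite to $\bar A$ correspond to the block upper unitriangular matrices $y$, where $\bar C_{k-i}$ is the kernel of the first $i$ block rows of $y$. Such a flag is opposite to $\bar B$ if and only if, for each $i<k$, the submatrix in block rows $1,\dots,i$ and block columns $2,\dots,i+1$ is invertible. Take the Schur complement of its unitriangular part, in rows and columns $2,\dots,i$. The result is $y_{1,i+1}$ minus an expression in $y_{1,2},\dots,y_{1,i}$ and the lower rows. So we may choose the lower rows freely, and then choose $y_{1,2},\dots,y_{1,k}$ in turn, each in $|\GL_3(\kk)|$ ways.
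\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_in_L}]
Loops contribute constant factors, and parallel edges can be merged by multiplying their weights. So consider a network on a simple planar graph. This graph is a minor of every sufficiently large square grid (see \cite{RST}). That is, its vertices correspond to disjoint connected subgraphs of the grid, and its edges to grid edges joining the appropriate subgraphs. Let the edges inside these subgraphs impose equality of flags. Give the grid edges representing original edges their original weights, and give all other edges weight $1$. The value of the grid is then the original value times a power of the standard unit $|\Fl_3|$. Now apply Lemma~\ref{grid}.
\end{proof}

\section{Chains of lattices via the $q$-Burge correspondence}\label{sec_burge}

\noindent In this section we complete the proof of Theorem~\ref{universality}. Let $\OO_r:=\kk[z]/(z^r)$, and let $B_n$ denote the invertible upper-triangular matrices. The orders of $\GL_n(\OO_r)$ and $B_n(\OO_r)$ are standard units.

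\begin{defn}
A \emph{free flag} in $\OO_r^n$ is a sequence of submodules $0=F_0\subset\cdots\subset F_n=\OO_r^n$ with every $F_i/F_{i-1}$ isomorphic to $\OO_r$. Free flags form the set $\GL_n(\OO_r)/B_n(\OO_r)$, and we also regard them as partial flags in $\kk^{rn}$. Let $b_M$ be the number of pairs of free flags in position $M$, and let $\mathcal F_r$ be the $\RR$-span of all the $b_M$.
\end{defn}

\begin{prop}\label{L_in_F}
We have $\mathcal L_r\subseteq\mathcal F_r$.
\end{prop}

\subsection{From chains to triangular matrices}
Fix $d$, $h=rd$, and a word $i_1,\dots,i_s$ as in Definition~\ref{defn_chain}. Put $j_0:=0$, and choose integers $j_t\equiv i_t\pmod h$ with $j_t>j_{t-1}+2h$ for $1\le t\le s$. Let
\[
J:=\{j_1,\dots,j_s\},\qquad m:=j_s+2h,\qquad j_{s+1}:=m+1.
\]
Let $\Phi$ be the standard flag in $\kk^m$. For a strictly upper-triangular $m\times m$ matrix $\sigma$ over $\kk$ and $i\le j$, let $\kappa_{i,j}(\sigma)$ be the dimension of the kernel of $\sigma^r$ acting on $\Phi_j/\Phi_i$. Define $\Sigma$ to be the set of such $\sigma$ with
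\begin{equation}\label{Sigma}
\kappa_{0,m}(\sigma)=h\qquad\text{and}\qquad\big(\kappa_{j-h,j}(\sigma)=h\iff j\notin J\big)\quad\text{for }h\le j\le m.
\end{equation}

\begin{lem}\label{helix}
Every $\sigma\in\Sigma$ has $\dim\ker\sigma=d$, and $\epsilon(\theta_{i_s}\cdots\theta_{i_1}v)\doteq|\Sigma|$.
\end{lem}

\begin{proof}
Let $\sigma\in\Sigma$. Since $h,2h\notin J$, we have $\ker\sigma^r=\Phi_h$ and $\sigma^r\Phi_{2h}\subseteq\Phi_h$. This inclusion is an equality by dimension, so $\ker\sigma^r\subseteq\operatorname{im}\sigma^r$. Thus every Jordan block of $\sigma$ has size at least $r$, and there are $h/r=d$ blocks.

The number $\epsilon(\theta_{i_s}\cdots\theta_{i_1}v)$ counts sequences of chains $L^0,\dots,L^s$ such that $L^0_0=\OO^d$, and $L^t$ differs from $L^{t-1}$ precisely at the indices congruent to $j_t$. Given such a sequence, put
\[
\Lambda_j:=L^t_j\quad\text{for }j_t\le j<j_{t+1}.
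\]
We obtain lattices $\OO^d=\Lambda_0\subset\cdots\subset\Lambda_m$ with one-dimensional successive quotients, satisfying
\begin{equation}\label{Lambda}
z^r\Lambda_j=\Lambda_{j-h}\iff j\notin J\qquad\text{for }h\le j\le m.
\end{equation}
Indeed, for $t\ge1$ and $j_t\le j<j_t+h$, the two lattices being compared are $L^t_{j-h}$ and $L^{t-1}_{j-h}$. For all other $j$, both come from the same chain.

Conversely, let $\Lambda$ satisfy \eqref{Lambda}. Since $z^r\Lambda_{j_t+h}=\Lambda_{j_t}$, the lattices $\Lambda_{j_t},\dots,\Lambda_{j_t+h}$ extend periodically to a chain $L^t$. By \eqref{Lambda}, this chain agrees with $\Lambda$ for $j_t\le j<j_{t+1}$, and it differs from $L^{t-1}$ precisely at the indices congruent to $j_t$. So it suffices to count the sequences $\Lambda$.

Both $z^r\Lambda_j$ and $\Lambda_{j-h}$ have codimension $h$ in $\Lambda_j$. Hence they are equal if and only if $z^r$ kills $\Lambda_j/\Lambda_{j-h}$. Also, if \eqref{Lambda} holds then $\Lambda_h=z^{-r}\Lambda_0$, so the kernel of $z^r$ on $\Lambda_m/\Lambda_0$ has dimension $h$. Therefore \eqref{Lambda} holds if and only if the matrix of $z$ on $\Lambda_m/\Lambda_0$, in a basis adapted to $\Lambda$, lies in $\Sigma$.

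Now count pairs $(\sigma,\iota)$, where $\sigma\in\Sigma$ and $\iota:\kk^m\to(\kk((z))/\OO)^d$ is an injective linear map with $\iota\sigma=z\iota$. Such a pair is a sequence $\Lambda$ with an adapted basis, so each $\Lambda$ gives $|B_m(\kk)|$ pairs. On the other hand, fix $\sigma$. The $\OO$-module $\kk((z))/\OO$ is injective with one-dimensional socle. So there are $Q^{dm}$ linear maps with $\iota\sigma=z\iota$, and restriction to $\ker\sigma$ sends them onto $\operatorname{Hom}(\ker\sigma,\kk^d)$. A map $\iota$ is injective if and only if this restriction is. Thus each $\sigma$ gives $Q^{d(m-d)}|\GL_d(\kk)|$ pairs. Both factors are standard units.
\end{proof}

\subsection{From triangular matrices to free flags}
We recover the numbers $\kappa_{i,j}(\sigma)$ from the matrix $z-\sigma$ over $\OO_r$.

\begin{proof}[Proof of Proposition~\ref{L_in_F}]
By Lemma~\ref{helix}, it suffices to show that $|\Sigma|\in\mathcal F_r$. Regard $\OO_r^j$ as the span of the first $j$ unit vectors of $\OO_r^m$. For an $m\times m$ matrix $g$ over $\OO_r$, put
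\[
k_{i,j}(g):=\dim_\kk\{y\in\OO_r^j: gy\in\OO_r^i\}.
\]
These numbers do not change when $g$ is multiplied on the right by an element of $B_m(\OO_r)$. The conditions
\begin{equation}\label{triangular}
k_{j,j}(g)=rj\quad\text{and}\quad k_{j-1,j}(g)=r(j-1)+1\qquad(1\le j\le m)
\end{equation}
say that $g$ is upper triangular with diagonal entries in $z\OO_r^\times$.

Every product $(z-\sigma)b$, with $\sigma$ strictly upper triangular over $\kk$ and $b\in B_m(\OO_r)$, satisfies \eqref{triangular}. We claim that each $g$ satisfying \eqref{triangular} has exactly $Q^{\binom{m+1}2}$ such factorizations. We solve for the columns from left to right. Let $\sigma'$ be the upper-left block of $\sigma$ of size $j-1$, which is already chosen. Let $s'\in\kk^{j-1}$ and $b',g'\in\OO_r^{j-1}$ be the parts of column $j$ of $\sigma$, $b$, and $g$ above the diagonal. The equations for column $j$ are
\[
zb_{j,j}=g_{j,j}\qquad\text{and}\qquad(z-\sigma')b'-b_{j,j}s'=g'.
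\]
The first has $Q$ solutions, all of which are units. Division by $z-\sigma'$ gives $\OO_r^{j-1}=(z-\sigma')\OO_r^{j-1}+\kk^{j-1}$. Multiplying by the unit $b_{j,j}$, we see that the left side of the second equation is a surjective $\kk$-linear function of $(b',s')$. So that equation has $Q^{j-1}$ solutions, which proves the claim.

For $i\le j$, the cokernel of $z-\sigma$ on $\OO_r^j/\OO_r^i$ is the cokernel of $\sigma^r$ on $\Phi_j/\Phi_i$. A kernel and cokernel of an endomorphism have equal dimension, so
\[
k_{i,j}((z-\sigma)b)=ri+\kappa_{i,j}(\sigma).
\]
Let $\mathcal G$ be the set of $g$ satisfying \eqref{triangular}, as well as \eqref{Sigma} with $k_{i,j}(g)-ri$ in place of $\kappa_{i,j}(\sigma)$. We have shown that $|\mathcal G|\doteq|\Sigma|$. By Lemma~\ref{helix}, every $g\in\mathcal G$ has rank $m-d$ modulo $z$.

Finally, we count the matrices $G\in\GL_{2m}(\OO_r)$ whose lower-left $m\times m$ block $g$ lies in $\mathcal G$. Given $g$, we first complete the left $m$ columns modulo $z$, then choose the right $m$ columns modulo $z$, and then lift. This gives
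\[
Q^{m(m-d)}\prod_{i=0}^{d-1}(Q^m-Q^i)\cdot\prod_{i=m}^{2m-1}(Q^{2m}-Q^i)\cdot Q^{3m^2(r-1)}
\]
matrices $G$, which is a standard unit. On the other hand, if $F$ is the standard free flag in $\OO_r^{2m}$, then $k_{i,j}(g)=\dim(F_{m+i}\cap GF_j)$. So $g\in\mathcal G$ if and only if $\pos(F,GF)$ belongs to a certain set $\mathcal M$ of matrices, which does not depend on $Q$. By transitivity, $|\Sigma|\doteq|\mathcal G|\doteq\sum_{M\in\mathcal M}b_M$.
\end{proof}

\subsection{From free flags to $q$-Burge probabilities}

\begin{prop}\label{F_in_B}
The module $\mathcal F_r$ is contained in the span of family (ii) of Theorem~\ref{universality}, and in the span of family (iii).
\end{prop}

\begin{proof}
Fix $n$ and $M$. Let $Y$ be the set of triples $(F,F',N)$ in $\kk^{rn}$ such that:
\begin{itemize}
\item $F$ and $F'$ are partial flags of type $(r,\dots,r)$ in position $M$;
\item $N^r=0$, and $N$ preserves both flags;
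\item $N$ acts as a single Jordan block on every $F_i/F_{i-1}$ and every $F'_j/F'_{j-1}$.
\end{itemize}
Extensions of free $\OO_r$-modules split. So for such a triple, $N$ is conjugate to multiplication by $z$ on $\OO_r^n$, and $F,F'$ are free flags. The conjugacy class has size $|\GL_{rn}(\kk)|/|\GL_n(\OO_r)|$, so $|Y|\doteq b_M$.

A free flag has a unique refinement to a complete flag of submodules, and the tableau of this refinement is $T_{r,n}$. Conversely, if a complete flag has tableau $T_{r,n}$, then its terms of dimension divisible by $r$ are free, and so they form a free flag. Therefore
\[
|Y|=\sum_w|\{\text{pairs of complete flags in position }w\}|\cdot|\nn_w|\cdot\pp_w(T_{r,n},T_{r,n}),
\]
summed over the $w\in\Sym_{rn}$ whose $r\times r$ blocks have entry sums given by $M$. This proves the first statement.

For $\mu\vdash r$ and a nilpotent endomorphism $S$ of $\kk^r$, let $f_\mu(S)$ be the number of flags of type $\mu$ strictly compatible with $S$. The matrix expressing the $W_\lambda$ in monomial symmetric functions is unitriangular over $\mathbb Z[q]$. By \ref{K1}, the indicator that $S$ is a single Jordan block is thus a $\mathbb Z[q,q^{-1}]$-linear combination of the $f_\mu(S)$. Substitute this for each of the $2n$ conditions in the third item above, and expand. Each term counts triples $(\tilde F,\tilde F',N)$ in which $\tilde F,\tilde F'$ are refinements of fixed types of a pair in position $M$, the map $N$ is strictly compatible with both, and $N^r=0$. Grouping by $\tilde M:=\pos(\tilde F,\tilde F')$ shows that $|Y|$ is an $\RR$-linear combination of the numbers $|\{N\in\nn_{\tilde M}:N^r=0\}|$.

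It remains to see that each $\nn_{\tilde M}$ is conjugate to some $\nn_w$. Take a basis of each $V_{i,j}$ in an adapted decomposition. Order all of these vectors by increasing $i$, breaking ties by decreasing $j$, and breaking remaining ties arbitrarily. Order them a second time by increasing $j$, breaking ties by decreasing $i$, and breaking remaining ties in the opposite way to before. A vector of $V_{i',j'}$ precedes a vector of $V_{i,j}$ in both orders if and only if $i'<i$ and $j'<j$. So we may take $w$ to be the permutation relating the two orders.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{universality}]
Propositions~\ref{C_in_P}, \ref{P_in_L}, and \ref{L_in_F} give $\mathcal C\subseteq\mathcal P\subseteq\mathcal L_r\subseteq\mathcal F_r$. By Proposition~\ref{F_in_B}, the spans of families (ii) and (iii) both contain $\mathcal C$.

Conversely, the Jordan type of a nilpotent matrix is determined by the ranks of its powers. So up to a power of $q$, each function in (ii) or (iii) counts a subset of $\nn_w$ given by a fixed Boolean combination of polynomial equations over $\mathbb Z$. It lies in $\mathcal C$ by inclusion-exclusion.
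\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonpolynomial}]
In each part, the functions which do admit the stated description form an $\RR$-module. So it suffices to find one $X$ whose point count does not.

For (1), let $X$ be defined by $x^3=2$, and let $m\ge1$. No cyclotomic field contains a cube root of $2$. By Chebotarev's theorem, among the primes $Q\equiv1\pmod{3m}$ there are infinitely many with $|X(\mathbb F_Q)|=0$ and infinitely many with $|X(\mathbb F_Q)|=3$. No rational function takes two different values infinitely often.

For (2), let $X$ be defined by a monic quadratic which is irreducible modulo $p$. Then $|X(\mathbb F_{p^k})|$ alternates between $0$ and $2$.
\end{proof}

The proof is constructive: it converts equations for $X$ into a finite linear combination of $q$-Burge probabilities. However, it does not tell us which individual terms fail to be polynomial, and the permutations involved are large. The hypothesis $r\ge4$ was needed only in Lemma~\ref{triples}, where comparing two of the three flags requires a spare fourth position. We end with the case which lies between our two theorems.

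\begin{prob}\label{three_rows}
Is $\pp_M(T,T')$ a polynomial in $q$ whenever the shape of $T$ and $T'$ has three rows?
\end{prob}

\end{document}
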